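\documentclass[12pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\co{\mathcal{O}}
\def\lct{\mathrm{lct}}
\def\mt{m^{\mathrm{top}}}
\def\ve{\varepsilon}

\begin{document}

\title[Thresholds and topological zeta functions]{Log canonical thresholds missed by the topological zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that minus the log canonical threshold of an isolated surface singularity in $\CC^3$ need not be a pole of its topological zeta function, settling a question left open by Nicaise and Xu. We then show that the threshold can tend to $0$ while every pole stays below $-\frac{2}{3}+\ve$, and determine all possible discrepancies between the motivic and topological orders of this pole in three variables.
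\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

In the course of proving Veys's conjecture on poles of maximal order, Nicaise and Xu \cite{NX} examined how the log canonical threshold of a germ $f\colon(\CC^n,0)\to(\CC,0)$ is reflected in its zeta functions. For the motivic zeta function the answer is complete: its largest pole is $-\lct(f)$, and the order $m(f)$ of this pole can be read off from any log resolution. For the topological zeta function $Z_f(s)$ of Denef and Loeser \cite{DL}, they prove the same statement only when $m(f)=n$. When $m(f)<n$, they point out that the Euler characteristic might be too coarse to keep the relevant coefficient from vanishing, adding that they know no explicit counterexample \cite[\S3]{NX}. For plane curves, $-\lct(f)$ is always a pole of $Z_f$ by work of Veys \cite{Ve}.

The purpose of this note is to show that from three variables on, the pole can disappear altogether. For instance, the isolated singularity
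$$f=x^6+xy^5+xz^5+y^8\quad\text{has}\quad \lct(f)=\tfrac12\quad\text{and}\quad Z_f(s)=\frac{15+79s}{3(1+s)(5+8s)}.$$
We know of no earlier example, in any dimension, where $Z_f$ is regular at $-\lct(f)$.

In \S\ref{S1} we fix the definitions and carry out one local computation (Lemma \ref{A5}), on which the rest depends. In \S\ref{S2} this is applied to perturbed cones over plane curves with ordinary singular points. There the absence of the pole becomes a Diophantine condition on the multiplicities (Cor.~\ref{B4}). The closest earlier work concerns the same candidate pole $-\frac3d$, for homogeneous polynomials of degree $d$ \cite{RV,BV} and for superisolated singularities \cite{ACLM}. Those papers study its residue in connection with the monodromy and holomorphy conjectures, and we borrow from them the reduction to the geometry of the tangent cone.

The remaining sections contain the main results. In \S\ref{S3} we solve the Diophantine condition for nodal curves and obtain the example above (Thm.~\ref{C2}). We also give an isolated singularity in five variables with $\lct(f)=1$ whose zeta function has no pole in $[-1,0)$. In \S\ref{S4} we use arrangements of lines to show that the failure is unbounded: there are isolated singularities in $\CC^3$ with $\lct(f)<\ve$ for which $Z_f$ has no pole to the right of $-\frac23+\ve$ (Thm.~\ref{D2}). Finally, in \S\ref{S5} we show that a \emph{double} motivic pole can also be lost entirely (Thm.~\ref{E2}). It follows that in three variables the theorem of Nicaise and Xu is the only restriction on how far the order can drop (Cor.~\ref{E3}).

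\subsection*{Notation}
We work over $\CC$, and $\chi$ denotes the topological Euler characteristic, which is additive over constructible partitions. Throughout we abbreviate
$$u:=\frac{1}{1+s}.$$
A singular point of a plane curve is \emph{ordinary} of multiplicity $r$ if its tangent cone consists of $r$ distinct lines. Its Milnor number is then $\mu_r:=(r-1)^2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Zeta functions and local contributions}\label{S1}

\subsection*{\S The largest candidate pole}
Let $f\in\CC[z_1,\ldots,z_n]$ be nonzero with $f(0)=0$, and let $\pi\colon Y\to B$ be a log resolution of $\{f=0\}$ over a neighborhood $B$ of $0$. Write $\{E_i\}_{i\in S}$ for the components of $\{f\circ\pi=0\}$ which meet $\pi^{-1}(0)$. The \emph{numerical data} $(\nu_i,N_i)$ of $E_i$ are defined by letting $N_i$ and $\nu_i-1$ be the orders along $E_i$ of $f\circ \pi$ and $\pi^*(dz_1\wedge\cdots\wedge dz_n)$. For $I\subseteq S$, put $E_I:=\bigcap_{i\in I}E_i$ and $E_I^{\circ}:=E_I\setminus\bigcup_{j\notin I}E_j$.

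\begin{defn}\label{A1}
The (local) \emph{topological zeta function} and the \emph{log canonical threshold} of $f$ are
\begin{equation}\label{A2}
Z_f(s):=\sum_{I\subseteq S}\frac{\chi(E_I^{\circ}\cap\pi^{-1}(0))}{\prod_{i\in I}(\nu_i+N_is)}\qquad\text{and}\qquad \lct(f):=\min_{i\in S}\frac{\nu_i}{N_i}.
\end{equation}
We write $m(f)$ for the largest cardinality of a set $I$ such that $E_I$ meets $\pi^{-1}(0)$ and $\nu_i/N_i=\lct(f)$ for all $i\in I$. We write $\mt(f)$ for the order of the pole of $Z_f$ at $-\lct(f)$, with $\mt(f):=0$ if $Z_f$ is regular there.
\end{defn}

The function $Z_f$ does not depend on $\pi$ \cite{DL}. It is clear from \eqref{A2} that it has no pole larger than $-\lct(f)$, and that
$$0\leq \mt(f)\leq m(f)\leq n.$$
The meaning of $m(f)$, which in particular is also independent of $\pi$, is given by the following result.

\begin{thm}[{\cite[\S3]{NX}}]\label{A3}
The largest pole of the motivic zeta function of $f$ at $0$ is $-\lct(f)$, and it has order $m(f)$. If $m(f)=n$, then $\mt(f)=n$.
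\end{thm}

\subsection*{\S A chain of point blow-ups}
Suppose now that $n=3$, and that $\pi$ factors through a composition $\rho\colon Y'\to B$ of blow-ups in smooth centers lying over $0$. The \emph{contribution} of a constructible set $T\subseteq\rho^{-1}(0)$ is the sum in \eqref{A2} with $\pi^{-1}(0)$ replaced by the preimage of $T$ in $Y$. Thus $Z_f$ is the sum of the contributions of the pieces of any constructible partition of $\rho^{-1}(0)$. We always denote the strict transform of $\{f=0\}$ by $X$, and keep the same name for an exceptional divisor and its strict transforms. When $f$ is reduced, $X$ has data $(1,1)$ and so gives rise to the factor $u$.

\begin{defn}\label{A4}
Let $r\geq 2$ and $j\geq 1$. A point $p\in Y'$ is of \emph{type $(r,j)$ on $E$} if $E$ is the only exceptional divisor through $p$, and in suitable local analytic coordinates $(x,y,t)$ at $p$ we have
$$E=\{t=0\},\qquad X=\{G(x,y,t)+t^{rj}\cdot(\text{unit})=0\}.$$
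Here $G$ is required to lie in the ideal $(x,y)^r$, and its homogeneous part $G_r(x,y)$ of degree $r$ to have $r$ distinct linear factors.
\end{defn}

The contribution of such a point is expressed in terms of the rational functions
$$Z_r(s):=\frac{2-r+ru}{2+rs}\qquad\text{and}\qquad \delta_r(s):=Z_r(s)-\mu_r+(\mu_r-1)u,$$
the first of which is the zeta function of an ordinary $r$-fold point of a plane curve.

\begin{lem}\label{A5}
Let $p$ be of type $(r,j)$ on a divisor $E$ with data $(\nu,N)$, and set $a:=\nu+Ns$. Then $j$ point blow-ups produce a log resolution over a neighborhood of $p$. The new divisors have data $(\nu+2i,N+ri)$ for $1\leq i\leq j$, and the contribution of $p$ is
$$\frac{Z_r(s)}{a}-\frac{\delta_r(s)}{a+j(2+rs)}.$$
\end{lem}

\begin{proof}
Since $X$ has multiplicity $r$ at $p$, blowing up $p$ gives a divisor $E'\cong\PP^2$ with data $(\nu+2,N+r)$. Put $a':=a+2+rs$. In the coordinates $[x{:}y{:}t]$ on $E'$, the divisor $E$ cuts out the line $\Lambda=\{t=0\}$. The surface $X$ cuts out the curve $\{G_r=0\}$ if $j>1$, and a curve $\{G_r+ct^r=0\}$ with $c\neq 0$ if $j=1$. In both cases this curve meets $\Lambda$ transversally in $r$ points, and it is smooth except at $p':=[0{:}0{:}1]$ when $j>1$. The total transform therefore has simple normal crossings at all other points of $E'$. In particular, $\Lambda$ contributes
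\begin{equation}\label{A6}
\frac{2-r+ru}{aa'}=Z_r(s)\left(\frac1a-\frac1{a'}\right).
\end{equation}

If $j=1$, the affine curve $\{G_r=-c\}\subset E'\setminus\Lambda\cong \CC^2$ has Euler characteristic $r(2-r)=1-\mu_r$, and its complement has Euler characteristic $\mu_r$. So $E'\setminus\Lambda$ contributes
$$\frac{\mu_r+(1-\mu_r)u}{a'}=\frac{Z_r(s)-\delta_r(s)}{a'},$$
and adding \eqref{A6} gives the claim.

If $j>1$, then $\CC^*$ acts freely on both strata of $E'\setminus(\Lambda\cup\{p'\})$, so these contribute nothing. Near $p'$, the surface $X$ has equation $t^{-r}G(xt,yt,t)+t^{r(j-1)}\cdot(\text{unit})=0$. Hence $p'$ is of type $(r,j-1)$ on $E'$. By induction it contributes $Z_r/a'-\delta_r/(a+j(2+rs))$, and we conclude by adding \eqref{A6} again.
\end{proof}

From $Z_r=u\,\frac{2+(2-r)s}{2+rs}$ and $\mu_r-(\mu_r-1)u=u(1+\mu_rs)$ we obtain the closed form
\begin{equation}\label{A7}
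\delta_r(s)=-us\left((r-1)^2+\frac{2(r-1)}{2+rs}\right).
\end{equation}
For a node this reads $Z_2=u^2$ and $\delta_2=u^2-1=-s(2+s)u^2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cones over curves with ordinary singularities}\label{S2}

Let $F\in\CC[x,y,z]$ be a reduced form of degree $d$. Assume that every singular point $p$ of the curve $C=\{F=0\}\subset\PP^2$ is ordinary, of multiplicity $r_p$. Choose a linear form $\ell$ vanishing at none of these points, and a positive common multiple $k$ of the $r_p$. We are interested in the L\^e--Yomdin singularity
\begin{equation}\label{B1}
f:=F+\ell^{\,d+k}.
\end{equation}
To state the formula for its zeta function, set
\begin{equation}\label{B2}
R_C(s):=u\left(3+(d^2-3d+3)s\right)+\sum_p\delta_{r_p}(s),
\end{equation}
where here and below $p$ runs over $\mathrm{sing}(C)$.

\begin{prop}\label{B3}
The singularity of $f$ at $0$ is isolated, and we have\footnote{The first formula is the standard one for cones, cf.~\cite{RV}. The analogue of the second for $k=1$ and arbitrary reduced $C$ is in \cite{ACLM}.}
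$$Z_F(s)=\frac{R_C(s)}{3+ds},\qquad Z_f(s)=\frac{R_C(s)}{3+ds}-\sum_p\frac{\delta_{r_p}(s)}{3+\frac{2k}{r_p}+(d+k)s}.$$
If $d>3$ and $r_p<\frac{2d}{3}$ for all $p$, then $\lct(F)=\lct(f)=\frac3d$ and $m(F)=m(f)=1$.
\end{prop}

\begin{proof}
Blowing up $0$ gives a divisor $E_0\cong\PP^2$ with data $(3,d)$. For both $F$ and $f$, the strict transform $X$ cuts out $C$ on $E_0$. So the total transform has simple normal crossings along $E_0\setminus\mathrm{sing}(C)$. Since $\chi(C)=3d-d^2+\sum_p\mu_{r_p}$, we have
\begin{align*}
\chi(\PP^2\setminus C)&=d^2-3d+3-\textstyle\sum_p\mu_{r_p},\\
\chi(C\setminus\mathrm{sing}(C))&=3d-d^2+\textstyle\sum_p(\mu_{r_p}-1).
\end{align*}
Consequently
$$R_C=\chi(\PP^2\setminus C)+\chi(C\setminus\mathrm{sing}(C))\,u+\textstyle\sum_pZ_{r_p},$$
and $E_0\setminus\mathrm{sing}(C)$ contributes $(R_C-\sum_pZ_{r_p})/(3+ds)$.

Fix a singular point $p$, and choose linear coordinates with $p=[0{:}0{:}1]$ and $\ell=z$. In the case of $f$, the surface $X$ has equation $F(x,y,1)+t^k=0$ near $p$, where $E_0=\{t=0\}$. Thus $p$ is of type $(r_p,k/r_p)$ on $E_0$, and Lemma \ref{A5} gives the formula for $Z_f$. The resulting log resolution is an isomorphism away from $0$ and makes $X$ smooth, so the singularity is isolated.

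In the case of $F$, the equation of $X$ is $F(x,y,1)=0$. We blow up the line $\{x=y=0\}$, obtaining a divisor with data $(2,r_p)$ and a total transform with simple normal crossings. The fiber over $p$ is a $\PP^1$ which lies in $E_0$ and in the new divisor, and meets $X$ in $r_p$ points. So $p$ contributes $Z_{r_p}/(3+ds)$, which gives the formula for $Z_F$.

Apart from $\frac3d$, the ratios $\nu_i/N_i$ occurring in the two resolutions are $1$, $\frac{2}{r_p}$, and $\frac{3+2i}{d+r_pi}$ with $i\geq1$. Under the stated hypotheses, all of them exceed $\frac3d$.
\end{proof}

\begin{cor}\label{B4}
Assume that $d>3$ and $r_p<\frac{2d}{3}$ for all $p$. Then each of $Z_F$ and $Z_f$ is regular at $-\frac3d$ if and only if
\begin{equation}\label{B5}
\sum_p w_d(r_p)=(d-1)(d-3),\quad\text{where}\quad w_d(r):=(r-1)^2+\frac{2d(r-1)}{2d-3r}.
\end{equation}
\end{cor}

\begin{proof}
The hypotheses ensure that $R_C$ and $Z_f-Z_F$ are regular at $-\frac3d$. So in both cases the condition is $R_C(-\frac3d)=0$. By \eqref{A7} and \eqref{B2},
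$$\frac{R_C(s)}{us}=\frac3s+d^2-3d+3-\sum_p\left((r_p-1)^2+\frac{2(r_p-1)}{2+r_ps}\right).$$
At $s=-\frac3d$ the right-hand side equals $(d-1)(d-3)-\sum_pw_d(r_p)$.
\end{proof}

Only two of the weights will be needed:
\begin{equation}\label{B6}
w_d(2)=\frac{2d-3}{d-3}\qquad\text{and}\qquad w_d(3)=\frac{12(d-3)}{2d-9}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Thresholds which are not poles}\label{S3}

When $m(f)=n$, the leading coefficient of $Z_f$ at $-\lct(f)$ is a sum of positive terms, and this is what proves the second half of Theorem \ref{A3}. There is no such positivity when $m(f)=1$ and $n=3$. For smooth $C$ we have $R_C(-\frac3d)=3-3d<0$, while each node adds the positive quantity $\delta_2(-\frac3d)$. The question is whether the two can balance exactly.

\begin{example}\label{C1}
Let $C$ be a nodal curve of degree $d>3$. By \eqref{B6}, condition \eqref{B5} says that the number of nodes is
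$$\frac{(d-1)(d-3)^2}{2d-3}.$$
Since $8(d-1)(d-3)^2\equiv 9$ modulo $2d-3$, this is an integer only for $d=6$, when it equals $5$. The simplest sextic with five nodes is the union of a smooth quintic and a transversal line, such as the curve given by $F=x(x^5+y^5+z^5)$. Here
$$R_C=16-18u+5u^2=(1+2s)(3+8s)u^2,$$
so that
$$\lct(F)=\frac12\qquad\text{and}\qquad Z_F(s)=\frac{3+8s}{3(1+s)^2}.$$
In particular, the only pole of $Z_F$ is $-1$.
\end{example}

Perturbing this cone gives an isolated singularity with the same property.

\begin{thm}\label{C2}
The polynomial $f=x^6+xy^5+xz^5+y^8$ has an isolated singularity at $0$, with
$$\lct(f)=\frac12,\qquad m(f)=1,\qquad Z_f(s)=\frac{15+79s}{3(1+s)(5+8s)}.$$
Consequently, for every $n\geq3$ there is a germ $f$ on $(\CC^n,0)$ such that $-\lct(f)$ is not a pole of $Z_f$.
\end{thm}

\begin{proof}
The five nodes in Example \ref{C1} are the points where $x=y^5+z^5=0$, and $y$ vanishes at none of them. So $f$ has the form \eqref{B1} with $\ell=y$ and $k=2$. Prop.~\ref{B3} gives all the assertions about $f$, since
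$$Z_f(s)=\frac{(3+8s)u^2}{3}+\frac{5s(2+s)u^2}{5+8s}=\frac{(15+94s+79s^2)u^2}{3(5+8s)}$$
and $15+94s+79s^2=(1+s)(15+79s)$. For $n>3$, regard $f$ as a function on $\CC^3\times\CC^{n-3}$. This changes neither $Z_f$ nor $\lct(f)$.
\end{proof}

In view of \cite{Ve}, three is the smallest number of variables for which this can happen. With more variables, even the value $-1$ coming from the strict transform may fail to be a pole.

\begin{example}\label{C3}
Let $f=x^4+y^4+z^4+vw$ on $\CC^5$. Blowing up $0$ gives $E_1\cong\PP^4$ with data $(5,2)$, on which $X$ cuts out $\{vw=0\}$. Normal crossings fail only along the plane $\Pi=\{v=w=0\}\subset E_1$. Near $\Pi$ the equation of $X$ is $vw+t^2q=0$, where $E_1=\{t=0\}$ and $q$ is a local equation of the Fermat quartic curve $Q\subset\Pi$. Blowing up $\Pi$ gives $E_2$ with data $(7,4)$. In the three standard charts, $X$ becomes $vw+q=0$, $w+t^2q=0$, and $v+t^2q=0$. So we have a log resolution, and $\lct(f)=1$.

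The Euler characteristics of the strata are as follows.
$$\begin{array}{c|ccc}
 & E_1\setminus E_2 & E_1\cap E_2 & E_2\setminus E_1\\ \hline
\text{on }X & 2 & 6 & -4\\
\text{off }X & 0 & 0 & 7
\end{array}$$
Indeed, $E_1\setminus E_2=\PP^4\setminus\Pi$ meets $X$ in two copies of $\CC^3$, and $E_1\cap E_2\cong\PP^2\times\PP^1$ meets $X$ in two copies of $\PP^2$. The set $E_2\setminus E_1$ is a $\CC^2$-bundle over $\Pi$, whose fibers meet $X$ in a pair of crossing lines over $Q$ and in a copy of $\CC^*$ elsewhere; and $\chi(Q)=-4$. Therefore
$$Z_f(s)=\frac{2u}{5+2s}+\frac{6u}{(5+2s)(7+4s)}+\frac{7-4u}{7+4s}=\frac{7}{7+4s},$$
which has no pole in $[-1,0)$.
\end{example}

\begin{rem}\label{C4}
For the cones of \S\ref{S2}, the lost pole is recovered by passing to eigenspaces of monodromy. Denef and Loeser \cite{DL} define twisted functions $Z^{(e)}_F$ by restricting the sum in \eqref{A2} to those $I$ with $e\mid N_i$ for all $i\in I$. Under the hypotheses of Cor.~\ref{B4}, our resolution gives
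$$Z_F^{(d)}(s)=\frac{\chi(\PP^2\setminus C)}{3+ds}.$$
The numerator is the Euler characteristic of each eigenspace in the cohomology of the $d$-fold cyclic cover $\{F=1\}\to\PP^2\setminus C$. If \eqref{B5} holds, then $\sum_p\mu_{r_p}\leq(d-1)(d-3)$, so this numerator is at least $d$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Line arrangements and the distance to the first pole}\label{S4}

Every pole $s_0$ of $Z_f$ gives an upper bound $\lct(f)\leq -s_0$. In Theorem \ref{C2} the best such bound is $\frac58$, which is not far from the truth. One might therefore hope that the largest pole determines the threshold up to a factor depending only on $n$. We shall see that it gives no positive lower bound at all near $s_0=-\frac23$, already for $n=3$.

For this we need solutions of \eqref{B5} with bounded multiplicities and unbounded degree. By Example \ref{C1}, nodes alone do not suffice. Our solutions use a number of triple points which is quadratic in $d$. To produce them we dualize Sylvester's device of planting points on a cubic curve (see \cite{BGS}).

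\begin{lem}\label{D1}
For every integer $b\geq1$ there is a reduced plane curve of degree $36b-3$ whose singularities are exactly $b(24b-5)$ ordinary triple points and $16(6b-1)^2$ nodes.
\end{lem}

\begin{proof}
For $\tau\in\CC$, let $L_{\tau}$ be the line $\{x+\tau y+\tau^3z=0\}$. No four of these lines are concurrent, and three distinct ones are concurrent if and only if their parameters add up to $0$. Choose $\alpha,\beta\in\CC$ with $1,\alpha,\beta$ linearly independent over $\QQ$. Let $A$ be the union of the $L_{\tau}$ for the following values of $\tau$:
\begin{itemize}
\item $\alpha+i$, where $1\leq i\leq 4b$;
\item $\beta+j$, where $1\leq j\leq 6b$; and
\item $-\alpha-\beta-l$, where $2\leq l\leq 10b$ and $l\neq b+1,\,4b+1$.
\end{itemize}
There are $20b-3$ lines in all. Three of the parameters add up to $0$ precisely when there is one from each family and $i+j=l$. Among the $24b^2$ pairs $(i,j)$, exactly $b$ have sum $b+1$ and exactly $4b$ have sum $4b+1$. So $A$ has $24b^2-5b$ triple points. Its remaining singularities are nodes, and their number is
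$$\tbinom{20b-3}{2}-3(24b^2-5b)=128b^2-55b+6.$$

By a theorem of Severi (\cite[Anhang F]{Se}, see also \cite{Ta}), irreducible plane curves of degree $e$ with $\delta$ nodes and no other singularities exist whenever $0\leq\delta\leq\binom{e-1}{2}$. For $e=16b$ the upper bound is $128b^2-24b+1$, so we may take such a curve $D$ with $\delta=128b^2-89b+10$. After a general projective transformation, $D$ meets $A$ transversally in $16b(20b-3)$ points which are smooth on both curves. Then $A\cup D$ has degree $36b-3$, the same triple points as $A$, and
$$(128b^2-55b+6)+(128b^2-89b+10)+(320b^2-48b)=16(6b-1)^2$$
nodes.
\end{proof}

\begin{thm}\label{D2}
For every integer $b\geq1$ and every $\ve>0$, there is an isolated singularity $f$ on $(\CC^3,0)$ with
$$\lct(f)=\frac{1}{12b-1}$$
such that all poles of $Z_f$ are smaller than $-\frac23+\ve$. There is also a reduced form $F$ with the same threshold such that the poles of $Z_F$ lie in $\{-1,-\frac23\}$.
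\end{thm}

\begin{proof}
Let $F$ define the curve of Lemma \ref{D1}, so that $d=36b-3$, and let $f$ be given by \eqref{B1} with $k$ a multiple of $6$. By Prop.~\ref{B3}, both thresholds equal $\frac3d=\frac{1}{12b-1}$. The weights \eqref{B6} are
$$w_d(2)=\frac{3(8b-1)}{2(6b-1)}\qquad\text{and}\qquad w_d(3)=\frac{24(6b-1)}{24b-5}.$$
Hence
\begin{align*}
\textstyle\sum_pw_d(r_p)&=24(6b-1)(8b-1)+24b(6b-1)\\
&=(36b-4)(36b-6)=(d-1)(d-3).
\end{align*}
By Cor.~\ref{B4}, $Z_F$ and $Z_f$ are regular at $-\frac3d$. The formulas of Prop.~\ref{B3} now show that the poles of $Z_F$ lie in $\{-1,-\frac23\}$, and that $Z_f$ can have in addition only the poles
$$-\frac{3+k}{d+k}\qquad\text{and}\qquad-\frac{3+\frac{2k}{3}}{d+k}.$$
These tend to $-1$ and $-\frac23$ as $k\to\infty$, so it suffices to take $k$ large.
\end{proof}

For $b=1$ the curve has degree $33$, with $19$ triple points and $400$ nodes, and the threshold is $\frac1{11}$.

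%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The order of the pole in three variables}\label{S5}

The question in \cite{NX} concerns the order of the pole as well as its existence, and so far all our examples have had $m(f)=1$. For $n=3$ the case $m(f)=3$ is covered by Theorem \ref{A3}, which leaves $m(f)=2$. In that case a drop by one is easy to arrange.

\begin{example}\label{E1}
Let $h=x^3+y^3+z^3$. A single blow-up resolves $h$, and the exceptional divisor, with data $(3,3)$, meets $X$ along an elliptic curve. So $\lct(h)=1$ and $m(h)=2$. Since an elliptic curve has Euler characteristic $0$, we get $Z_h=u$ and $\mt(h)=1$.
\end{example}

To remove the remaining simple pole, we perturb $h^2$ by a form which is suitably tangent to the cubic $\Gamma:=\{h=0\}\subset\PP^2$. Choose distinct points $p_1,\ldots,p_{16},q_1,\ldots,q_{10}\in\Gamma$ such that
$$p_1+\cdots+p_{16}+2q_1+\cdots+2q_{10}\in|\co_{\Gamma}(12)|.$$
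(Take all of them except $p_{16}$ to be general, and solve for $p_{16}$ by the group law.) Since $H^0(\co_{\PP^2}(12))\to H^0(\co_{\Gamma}(12))$ is onto, this divisor is cut out by a form $g$ of degree $12$. After adding to $g$ the product of $h$ with a general form of degree $9$, we may assume that the curve $\{g=0\}$ is smooth at every $q_i$.

\begin{thm}\label{E2}
The polynomial $f=h^2+g$ has an isolated singularity at $0$, with
$$\lct(f)=\frac12,\qquad m(f)=2,\qquad Z_f(s)=\frac{6+29s}{3(1+s)(2+3s)}.$$
Thus $-\lct(f)$ is a double pole of the motivic zeta function, but is not a pole of $Z_f$.
\end{thm}

\begin{proof}
Blowing up $0$ gives $E_0\cong\PP^2$ with data $(3,6)$, and $X$ meets $E_0$ only along $\Gamma$. Near a point of $\Gamma$, choose local coordinates $(x,y,t)$ in which $E_0=\{t=0\}$ and $x$ is the dehomogenization of $h$. Writing $\bar g(x,y)$ for the dehomogenization of $g$, we have
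$$X=\{x^2+t^6\,\bar g(x,y)=0\}.$$

Now blow up three times the curve along which $X$ meets the most recent exceptional divisor. This yields $\PP^1$-bundles $E_1,E_2,E_3$ over $\Gamma$, where $E_j$ has data $(3+j,6+2j)$. In the chart $x=x_jt^j$ of the $j^{\text{th}}$ blow-up,
$$X=\{x_j^2+t^{6-2j}\,\bar g(x_jt^j,y)=0\}.$$
The only points of $E_j$ outside this chart are those of $E_{j-1}\cap E_j$, and $X$ passes through none of them. At the end, the divisors $E_0,\ldots,E_3$ form a chain in which consecutive members meet along copies of $\Gamma$. The surface $X$ meets their union only in the $\CC$-bundle $E_3\setminus E_2$ over $\Gamma$, where it cuts out the double cover
$$D=\{x_3^2+\bar g(0,y)=0\}\to\Gamma.$$
The curve $D$ is smooth except for one node over each $q_i$. So the total transform has simple normal crossings away from these ten points.

At $q_i$, write $\bar g(x,y)=\bar g(0,y)+x\,g_1(x,y)$. Here $\bar g(0,y)$ vanishes to order exactly $2$, and $g_1(0,0)\neq0$ because $\{g=0\}$ is smooth at $q_i$. The equation of $X$ becomes
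$$x_3^2+\bar g(0,y)+t^3x_3\,g_1(x_3t^3,y)=0.$$
By the Morse lemma with parameter $t$, a change of coordinates fixing $t$ turns the left-hand side into $\xi^2+\eta^2+\gamma(t)$, where $\gamma(t)$ is its critical value as a function of $(x_3,y)$. The critical point has $x_3=-\frac12g_1(0,0)t^3+O(t^6)$ and $y=O(t^6)$, whence
$$\gamma(t)=-\tfrac14g_1(0,0)^2t^6+O(t^9).$$
Each of the ten points is therefore of type $(2,3)$ on $E_3$.

Lemma \ref{A5} now completes the log resolution, adding divisors with data $(6+2i,12+2i)$ for $i=1,2,3$. All the centers lie over $0$ and $X$ has become smooth, so the singularity is isolated. The ratio $\nu/N$ equals $\frac12$ for $E_0,\ldots,E_3$ and is larger for every other component. Hence $\lct(f)=\frac12$ and $m(f)=2$.

It remains to add up the contributions. The stratum $E_0\setminus E_1\cong\PP^2\setminus\Gamma$ has Euler characteristic $3$. The strata contained in $E_1\cup E_2$ are copies of $\Gamma$ or $\CC^*$-bundles over it, and contribute nothing. The map $D\to\Gamma$ has $26$ one-point fibers, so $\chi(D)=-26$. Thus the smooth locus of $D$ has Euler characteristic $-36$, and the complement of $D$ in $E_3\setminus E_2$ has Euler characteristic $26$. Applying Lemma \ref{A5} at the ten nodes, we find
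\begin{align*}
Z_f(s)&=\frac{3}{3+6s}+\frac{26-36u}{6+12s}+10\left(\frac{u^2}{6+12s}-\frac{\delta_2(s)}{12+18s}\right)\\
&=\frac{16-18u+5u^2}{3+6s}+\frac{5s(2+s)u^2}{3(2+3s)}\\
&=\frac{(3+8s)u^2}{3}+\frac{5s(2+s)u^2}{3(2+3s)}=\frac{(6+35s+29s^2)u^2}{3(2+3s)}.
\end{align*}
The stated formula follows from $6+35s+29s^2=(1+s)(6+29s)$.
\end{proof}

We can now give the complete answer in three variables.

\begin{cor}\label{E3}
The pairs $(m(f),\mt(f))$ which occur for germs on $(\CC^3,0)$ are exactly
$$(3,3),\quad(2,2),\quad(2,1),\quad(2,0),\quad(1,1),\quad(1,0).$$
Each of them is realized by an isolated singularity.
\end{cor}

\begin{proof}
No other pair is possible, by Theorem \ref{A3} and the inequality $\mt\leq m$. The pairs $(2,1)$, $(2,0)$ and $(1,0)$ are realized by Example \ref{E1} and Theorems \ref{E2} and \ref{C2}. The pair $(1,1)$ is realized by $x^4+y^4+z^4$, by Cor.~\ref{B4}.

For $(3,3)$, take $f=xyz+(x+y+z)^5$, which has the form \eqref{B1} with $k=2$. In the resolution of Prop.~\ref{B3} every ratio $\nu/N$ equals $1$, and the divisor over any node has a point in common with $E_0$ and $X$. So $m(f)=3$, and Theorem \ref{A3} applies.

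For $(2,2)$, take $f=F+z^{10}$ with $F=z^2(x^4+y^4)+x^6+y^6$. The only singularity of $\{F=0\}$ is the ordinary quadruple point $[0{:}0{:}1]$. The resolution has two exceptional divisors, which meet and have data $(3,6)$ and $(5,10)$. So $\lct(f)=\frac12$ and $m(f)=2$. By Prop.~\ref{B3},
$$Z_f(s)=\frac{u(3+21s)}{3+6s}+\left(\frac13-\frac15\right)\frac{\delta_4(s)}{1+2s}.$$
Since $\delta_4$ has a simple pole at $-\frac12$ by \eqref{A7}, we get $\mt(f)=2$.
\end{proof}

\begin{rem}\label{E4}
In more variables the drop can be arbitrarily large. If $f$ and $f'$ involve disjoint sets of variables, the product of their log resolutions is a log resolution of $ff'$. Hence $Z_{ff'}=Z_fZ_{f'}$, and if the two thresholds agree then $m(ff')=m(f)+m(f')$. The germs of Theorems \ref{C2} and \ref{E2} have threshold $\frac12$, and their zeta functions are regular and nonzero at $-\frac12$. Multiplying copies of these by squares of new variables, we realize any pair $(m,\mt)$ with $m\geq1$ and $0\leq\mt\leq m$ on $\CC^n$, as soon as
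$$n\geq \mt+3\left\lceil\tfrac{m-\mt}{2}\right\rceil.$$
For example, on $\CC^{3j}$ a motivic pole of order $2j$ at $-\lct(f)$ can be absent from $Z_f$. We have not determined the full list of pairs for $n\geq4$.
\end{rem}

\end{document}
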